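\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\Mh{M^{exp,\nabla}}
\newcommand\Mr[1]{M^{res,\nabla}_{#1}}
\newcommand\Sh{S^{exp,\nabla}}
\newcommand\Sr[1]{S^{res,\nabla}_{#1}}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\e{\varepsilon}

\begin{document}

\title[Vertical maximal functions]{Vertical maximal functions on complete manifolds and on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximal functions of the families $\sqrt t\nabla e^{-t\Delta}$ and $\sqrt t\nabla(1+t\Delta)^{-m}$. On every complete Riemannian manifold, each of them is bounded on $L^p$, $1<p<\infty$, if and only if the gradient estimate $(G_p)$ holds with the same exponent. The resolvent maximal function is always of weak type $(1,1)$, while the heat maximal function fails to be so on a surface of bounded geometry. On connected sums of manifolds $\R^{n_i}\times\M_i$, with arbitrary $n_i\ge1$, we prove weak type $(1,1)$ for both. We also find the exact range of their $L^p$ bounds and of their $L^p(\ell^q)$ bounds for $q>1$. This solves the two problems posed by Sharma and Sikora for such manifolds.
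\end{abstract}

\maketitle

\section{Introduction}
A maximal inequality is usually much stronger than a uniform bound for the underlying operators. In this article we compare the two for gradients of the heat semigroup and of the resolvent.

Let $X$ be a complete connected Riemannian manifold with measure $\mu$ and nonnegative Laplace--Beltrami operator $\Delta$, and put $R_t=(1+t\Delta)^{-1}$. Recall from \cite{ACDH} the condition
\[
\sup_{t>0}\|\sqrt t\,\nabla e^{-t\Delta}\|_{p\to p}<\infty. \tag{$G_p$}
\]
Its resolvent counterpart is the finiteness of
\[
\Gamma_p=\sup_{t>0}\|\sqrt t\,\nabla R_t\|_{p\to p}.
\]
For an integer $m\ge1$, the vertical maximal functions are
\[
\Mh f=\sup_{t>0}\sqrt t\,|\nabla e^{-t\Delta}f|,\qquad
\Mr m f=\sup_{t>0}\sqrt t\,|\nabla R_t^mf|,
\]
and the vertical square functions are
\[
\Sh f=\Big(\int_0^\infty|\nabla e^{-t\Delta}f|^2dt\Big)^{1/2},\qquad
\Sr m f=\Big(\int_0^\infty|\nabla R_t^mf|^2dt\Big)^{1/2}.
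\]
For a sublinear operator $M$ we also consider the Fefferman--Stein inequality
\[
\Big\|\Big(\sum_\nu|Mf_\nu|^q\Big)^{1/q}\Big\|_p\le C\Big\|\Big(\sum_\nu|f_\nu|^q\Big)^{1/q}\Big\|_p. \tag{$FS_{p,q}$}
\]
When $p=1$, the left-hand side is always taken in $L^{1,\infty}$.

Our starting point is the work of Sharma and Sikora \cite{SS} on the manifolds with ends
\begin{equation}\label{ends}
\M=(\R^{n_1}\times\M_1)\#\cdots\#(\R^{n_l}\times\M_l),\qquad l\ge2.
\end{equation}
Here the $\M_i$ are compact and connected, and $n_i+\dim\M_i=N\ge2$. Outside a compact set $K$, the manifold $\M$ is the disjoint union of sets $E_i$, each isometric to the complement of a compact subset of $X_i=\R^{n_i}\times\M_i$. Assuming $n^*=\min n_i\ge3$, they proved that $\Mr m$ is of weak type $(1,1)$ and is bounded on $L^p$ exactly for $1<p\le n^*$. They also proved that it satisfies $(FS_{p,2})$ exactly for $1\le p<n^*$. They left open the boundedness of $\Mh$ on $\M$, the boundedness of both maximal functions on other spaces, and the weak type $(1,1)$ of $\Sh$ on $\M$.

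Our first result needs no geometric assumption.

\begin{thm}\label{T1}
Let $X$ be a complete Riemannian manifold and let $m\ge1$.
\begin{enumerate}
\item[(a)] For each $1<p<\infty$ the following are equivalent: $(G_p)$ holds; $\Gamma_p<\infty$; $\Mr m$ is bounded on $L^p$; $\Mh$ is bounded on $L^p$. Moreover,
\[
\Gamma_p\le\|\Mr1\|_{p\to p}\le16\,\Gamma_p,\qquad 2\le p\le\infty.
\]
\item[(b)] The operator $\Mr m$ satisfies $(FS_{p,2})$ for $1\le p\le2$. In particular it is of weak type $(1,1)$. The operator $\Mh$ satisfies $(FS_{p,2})$ for $1<p\le2$. The constants depend only on $m$ and $p$.
\item[(c)] There is a complete surface of bounded geometry on which $\Mh$ is not of weak type $(1,1)$.
\end{enumerate}
\end{thm}

\begin{remark}
The point of (a) is that nothing is lost in the exponent. Square functions cannot give this, since for $n^*\ge3$ they are unbounded on $L^{n^*}(\M)$ \cite{BaSi,SS}. The range $1<p\le2$, on the other hand, follows quickly from the square function theorem of Coulhon, Duong and Li \cite{CDL}.
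\end{remark}

We now return to \eqref{ends} and allow all dimensions $n_i\ge1$. Define
\[
p^*=\begin{cases}\min\{n_i:n_i\ge2\}&\text{if $n_i\ge2$ for at least two indices $i$},\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{T2}
Let $T_t$ be $e^{-t\Delta}$ or $R_t^m$ on $\M$. The operators $\sqrt t\,\nabla T_t$, $t>0$, are uniformly bounded on $L^p$ for $1\le p\le p^*$. For $t\ge1$,
\[
\|\sqrt t\,\nabla T_t\|_{p\to p}\simeq\Psi(\sqrt t),\qquad
\Psi(L)=\begin{cases}L^{1-p^*/p},&3\le p^*<p\le\infty,\\ L^{1-2/p}/\log(eL),&2=p^*<p<\infty.\end{cases}
\]
\end{thm}

\begin{thm}\label{T3}
Let $M$ be $\Mh$ or $\Mr m$ on $\M$.
\begin{enumerate}
\item[(a)] $M$ is of weak type $(1,1)$. It is bounded on $L^p$ if and only if $1<p\le p^*$.
\item[(b)] Let $1\le p<\infty$ and $1<q\le\infty$. Then $M$ satisfies $(FS_{p,q})$ if and only if
\[
p<p^*,\qquad\text{or}\quad p=p^*=2,\qquad\text{or}\quad p=p^*\le q.
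\]
\end{enumerate}
\end{thm}

\begin{remark}
In the setting of \cite{SS} we have $p^*=n^*$, but in general the smallest dimension is not the critical one. For dimensions $(1,4,5)$ we get $p^*=4$. For dimensions $(1,n)$ with $n\ge2$, the manifold is not doubling, yet both maximal functions are bounded for all $1<p\le\infty$.
\end{remark}

The weak type $(1,1)$ of $\Sh$ on $\M$ is proved in Corollary~\ref{square}. In Proposition~\ref{ricci} we apply Theorem~\ref{T1} to ends whose volume need not grow like a power.

These questions are close to those for the Riesz transform $\nabla\Delta^{-1/2}$. For $n^*\ge3$ it is bounded on $L^p(\M)$ exactly when $1<p<n^*$ \cite{CCH,Ca,HS}, and a Lorentz space estimate holds at $n^*$ \cite{He}. Parabolic ends are treated in \cite{HNS,LSW}. Chen, Jiang, Li and Li \cite{CJLL} recently proved that it is of weak type $(1,1)$ on every complete manifold. Li, Li and Li \cite{LLL} proved the same for the Poisson square function, and we adapt their method to the resolvent in Theorem~\ref{T1}(b). For maximal functions without a gradient on manifolds with ends, see \cite{DLS,CLY}.

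\section{Preliminaries}
We write $\lesssim$ and $\simeq$ for inequalities and equivalences up to constants. The constant $c>0$ may decrease from line to line. We prove all estimates for $f\in L^1\cap L^\infty$, from which they extend by approximation. Throughout, $T_t$ is $e^{-t\Delta}$ or $R_t^m$. By elliptic regularity, $t\mapsto T_tf$ is smooth with values in $C^1_{loc}$.

On any complete manifold, $e^{-t\Delta}$ is a positive contraction on every $L^p$. For $1<p<\infty$ it is a bounded analytic semigroup, and
\begin{equation}\label{stein}
\Big\|\Big(\int_0^\infty|s\Delta e^{-s\Delta}f|^2\frac{ds}s\Big)^{1/2}\Big\|_p\le C_p\|f\|_p;
\end{equation}
see \cite{St,Cow}. We have the identities
\begin{equation}\label{avg}
R_t^m=\int_0^\infty\frac{s^{m-1}e^{-s}}{(m-1)!}e^{-st\Delta}ds,\qquad
R_t=(m-1)\int_0^1(1-s)^{m-2}R_{st}^m\,ds,
\end{equation}
the second for $m\ge2$. They give the pointwise bounds
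\begin{equation}\label{order}
\Mr1f\lesssim\Mr mf\lesssim\Mh f,\qquad \Mr1f\le2\Mr2f.
\end{equation}
The first density in \eqref{avg} has a decreasing integrable majorant. Hence $\sup_t|R_t^mf|$ is dominated by $\sup_tt^{-1}\int_0^te^{-s\Delta}|f|\,ds$, and the maximal ergodic theorem \cite[VIII.7]{DS} yields
\begin{equation}\label{hopf}
\mu\big\{\sup_t|R_t^mf|>\lambda\big\}\le C_m\lambda^{-1}\|f\|_1.
\end{equation}

The next lemma is Stein's device of controlling a supremum by a $g$-function, with a free exponent in place of $2$.

\begin{lemma}\label{sup}
For $1\le q\le\infty$, almost everywhere,
\[
\sup_{t>0}\sqrt t\,|\nabla T_tf|\le2\,\big\|\sqrt s\,\nabla(s\partial_sT_sf)\big\|_{L^q((0,\infty),ds/s)}.
\]
\end{lemma}
\begin{proof}
Since $\|\nabla T_sf\|_2\le s^{-1/2}\|f\|_2$, we have $\nabla T_sf\to0$ almost everywhere along a sequence $s\to\infty$. Thus
\[
\sqrt t\,|\nabla T_tf|\le\int_t^\infty(t/s)^{1/2}\,|\sqrt s\,\nabla(s\partial_sT_sf)|\,\frac{ds}s.
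\]
H\"older's inequality gives the claim, because $(2/q')^{1/q'}\le2$.
\end{proof}

\begin{lemma}[Marcinkiewicz--Zygmund]\label{MZ}
Suppose that $Sf(x)$ is the Hilbert space norm of an expression linear in $f$. If $S$ is bounded on $L^p$, $1<p<\infty$, then it satisfies $(FS_{p,2})$. If it is of weak type $(1,1)$, then it satisfies $(FS_{1,2})$.
\end{lemma}
\begin{proof}
For independent random signs $\epsilon_\nu$ and $0<\theta<\infty$, the Khintchine--Kahane inequality gives
\[
\Big(\sum(Sf_\nu)^2\Big)^{\theta/2}\simeq\mathbb E\,S\Big(\sum\epsilon_\nu f_\nu\Big)^\theta.
\]
For the first claim, integrate with $\theta=p$. For the second, take $\theta=1/2$ and use Kolmogorov's equivalence $\|g\|_{1,\infty}^{1/2}\simeq\sup_E\mu(E)^{-1/2}\int_E|g|^{1/2}$.
\end{proof}

The following estimate is modelled on the one for the Poisson semigroup in \cite{LLL}, where the idea is traced back to Meyer.

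\begin{lemma}\label{energy}
Let $T_t$ be $e^{-t\Delta}$, or $R_t^m$ with $m\ge2$. For $f\ge0$ and $\lambda>0$,
\[
\mu\Big\{\int_0^\infty|\nabla T_tf|^2dt>\lambda^2\Big\}\le\mu\big\{\sup_tT_tf>\lambda\big\}+\lambda^{-1}\|f\|_1.
\]
\end{lemma}
\begin{proof}
Put $v=T_tf$. By Chebyshev's inequality it suffices to show that
\begin{equation}\label{trunc}
\int_0^\infty\int_{\{v\le\lambda\}}|\nabla v|^2d\mu\,dt\le\lambda\|f\|_1.
\end{equation}
Let $\Phi(s)=\int_0^s\min(\tau,\lambda)d\tau$, so that $0\le\Phi(s)\le\lambda s$. Since $\Phi'(v)\in W^{1,2}$, the inner integral in \eqref{trunc} equals $\int\Phi'(v)\Delta v$. For the semigroup this is $-\frac d{dt}\int\Phi(v)$, and \eqref{trunc} follows.

For the resolvent put $w=R_t^{m-1}f$. Then $t\Delta v=w-v$ and $t\partial_tw=-(m-1)(w-v)$. As $\Phi'$ is nondecreasing,
\[
\int\Phi'(v)\Delta v=\frac1t\int\Phi'(v)(w-v)\le\frac1t\int\Phi'(w)(w-v)=-\frac1{m-1}\frac d{dt}\int\Phi(w).
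\]
Integration in $t$ again gives \eqref{trunc}.
\end{proof}

\subsection{The resolvent of the Laplacian on \texorpdfstring{$\M$}{M}}
As in \cite{Ca,HS}, we compare the resolvent on $\M$ with those of the summands. We replace the parametrix of \cite{HS} by an energy estimate and a balance of fluxes, which work for complex energies and for all $n_i\ge1$. Resolvents were used on parabolic connected sums in \cite{GIS,HNS}.

After enlarging $K$ and rescaling the metric, we may assume that $E_i=\{r>1\}\subset X_i$, where $r$ is the norm of the Euclidean variable. On $\M$ we set $r=1$ on $K$ and write $B_s=\{r\le s\}$. Put
\[
G(k)=(\Delta+k^2)^{-1},\qquad G_i(k)=(\Delta_{X_i}+k^2)^{-1},\qquad|\arg k|\le\frac{3\pi}8,\qquad\ka=|k|.
\]
In this sector
\begin{equation}\label{sector}
|\alpha+k^2\beta|\simeq\alpha+\ka^2\beta\qquad(\alpha,\beta\ge0).
\end{equation}
In this subsection $0<\ka\le1$, and all estimates are uniform in $k$.

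We use weights equal to $1$ on $K$ and given on $E_i$ by
\[
\om_0=r^{-n_i}e^{-c\ka r},\qquad\om_1=r^{1-n_i}e^{-c\ka r},\qquad\sigma=r^{-\max(n_i-1,1)}e^{-c\ka r}.
\]
A fourth weight $\om_2$ and numbers $a_i\in[\ka,1]$ are defined by
\[
\om_2=e^{-c\ka r}\begin{cases}r^{2-n_i},&n_i\ge3,\\ \log\big(2+\frac1{\ka r}\big),&n_i=2,\\ 1/\ka,&n_i=1,\end{cases}
\qquad
a_i=\begin{cases}1,&n_i\ge3,\\ 1/\log(e/\ka),&n_i=2,\\ \ka,&n_i=1.\end{cases}
\]
With a smaller $c$ on the right-hand sides, we have on $E_i$
\begin{equation}\label{weights}
\ka\om_2\lesssim\om_1,\qquad\ka\om_1\lesssim\om_0,\qquad a_i\om_2\lesssim1,\qquad\om_0\le\sigma\le\om_1\le1.
\end{equation}

\begin{lemma}\label{model}
If $d$ is the distance from $x$ to $y$ in $X_i$, then
\begin{equation}\label{M1}
|\nabla_xG_i(k)(x,y)|+\ka|G_i(k)(x,y)|\lesssim(d^{1-N}+d^{1-n_i})e^{-c\ka d}.
\end{equation}
Fix $s\ge1$. If $\eta\in L^2(X_i)$ is supported in $\{r\le3s\}$ and $F=\int\eta$, then on $\{r\ge4s\}$
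\begin{equation}\label{M2}
|G_i(k)\eta|\lesssim|F|\om_2+\|\eta\|_2\,\om_1,\qquad|\nabla G_i(k)\eta|\lesssim|F|\om_1+\|\eta\|_2\,\om_0.
\end{equation}
\end{lemma}
\begin{proof}
Write $G_i(k)(x,y)=\int e^{-zk^2}p_z(x,y)\,dz$ along the ray $\arg z=-\arg k$, on which $|e^{-zk^2}|\le e^{-c\ka^2|z|}$. Here $p_z$ is the product of the heat kernels of $\R^{n_i}$ and $\M_i$.

By the usual small time Gaussian bounds, the part $|z|\le1$ of the integral and its gradient are $O(d^{1-N}e^{-cd})$. Its mixed second derivative is $O(e^{-cd})$ for $d\ge1$. For $|z|\ge1$ the heat kernel of $\M_i$ is bounded and its derivatives decay exponentially. The explicit Euclidean kernel therefore gives
\[
|p_z|+\frac{|z|}{1+d}|\nabla_xp_z|+|z|\,|\nabla_x\nabla_yp_z|\lesssim|z|^{-n_i/2}e^{-cd^2/|z|}.
\]
Integrating, and using $d^2/|z|+\ka^2|z|\ge2\ka d$, we obtain \eqref{M1}. For $r(y)\le3s$ and $r(x)\ge4s$, we also find that the kernel, its first derivatives and its mixed second derivative are $O(\om_2(x))$, $O(\om_1(x))$ and $O(\om_0(x))$ respectively. Freezing $y$ at one point of $\{r\le3s\}$ gives \eqref{M2}.
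\end{proof}

Fix a smooth probability density $\rho_i$ on $X_i$, supported in $\{r\le1\}$ and constant along $\M_i$. Set $\zeta_i=G_i(k)\rho_i$ and $g_i=\int\rho_i\zeta_i$. For $\lambda\ge0$,
\[
\operatorname{Re}\frac k{\lambda+k^2}=\frac{(\lambda+\ka^2)\operatorname{Re}k}{|\lambda+k^2|^2}\simeq\frac\ka{\lambda+\ka^2}.
\]
So Plancherel's theorem on $\R^{n_i}$ gives $\operatorname{Re}(kg_i)\simeq\ka|g_i|\simeq\ka/a_i$. It follows that $\operatorname{Re}\frac1{kg_i}\simeq a_i/\ka$, and hence
\begin{equation}\label{cap}
|g_i^{-1}|\simeq a_i,\qquad\Big|\sum_ig_i^{-1}\Big|\simeq a,\qquad\text{where }a=\sum_ia_i.
\end{equation}

Fix a scale $s\ge1$; we shall use only $s=1$ and $s=3$. Choose smooth functions $0\le\phi_i\le1$ supported in $E_i\cap\{r\ge2s\}$ and equal to $1$ on $E_i\cap\{r\ge3s\}$. Put $\phi_0=1-\sum_i\phi_i$ and $B=B_{5s}$. For $h\in L^2(\M)$ and $u=G(k)h$, let $u_B$ be the mean of $u$ over $B$, and set
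\[
D=\|\nabla u\|_{L^2(B)}+\ka\|u\|_{L^2(B)},\qquad b_i=\int\zeta_i\phi_ih.
\]

\begin{lemma}\label{glue}
There are functions $\eta_i$ on $X_i$, supported in $\{r\le3s\}$, such that
\begin{equation}\label{rep}
\phi_iu+(1-\phi_i)u_B=G_i(k)(\phi_ih+\eta_i),\qquad\|\eta_i\|_2\lesssim D.
\end{equation}
The fluxes $F_i=\int\eta_i$ satisfy $|F_i|\lesssim D$ and
\begin{align}
u_B&=b_i+g_iF_i+O(D),\label{I}\\
\sum_iF_i&=\int\phi_0h+O(\ka D).\label{II}
\end{align}
\end{lemma}
\begin{proof}
Applying $\Delta_{X_i}+k^2$ to $\phi_iu+(1-\phi_i)u_B$ gives $\phi_ih+\eta_i$, where
\[
\eta_i=(\Delta\phi_i)(u-u_B)-2\nabla\phi_i\cdot\nabla u+k^2(1-\phi_i)u_B.
\]
The Poincar\'e inequality on $B$ gives $\|\eta_i\|_2\lesssim D$, which proves \eqref{rep}.

Integrating \eqref{rep} against $\rho_i$, we get $u_B=b_i+\int\zeta_i\eta_i$. By \eqref{M1} we have $|\nabla\zeta_i|\lesssim1$, so $\zeta_i=g_i+O(1)$ on $\{r\le3s\}$. This proves \eqref{I}.

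Finally, integration by parts shows that $F_i=-\int\nabla\phi_i\cdot\nabla u+O(\ka D)$. The main terms add up to $\int\nabla\phi_0\cdot\nabla u=\int\phi_0(h-k^2u)$, which gives \eqref{II}.
\end{proof}

Let $J=\{j:n_j\ge2\}$ if $p^*<\infty$, and let $J=\emptyset$ if $p^*=\infty$. For $h\in L^2\cap L^\infty$ put
\[
\Lambda_1=\|h\|_{L^\infty(B_{15})}+\int_\M\om_1|h|,\qquad\Lambda_2=\sum_{j\in J}a_j\int_{E_j}\om_2|h|.
\]

\begin{lemma}[Key Lemma]\label{key}
At the scale $s=1$ we have $D\lesssim\Lambda_1+\Lambda_2$ and $\ka|u_B|\lesssim\Lambda_1$.
\end{lemma}
\begin{proof}
We argue by duality. Let $\xi$ be either $\operatorname{div}Z$, where $Z$ is a smooth vector field supported in $B_5$ with $\|Z\|_2\le1$, or $\mu(B_5)^{-1}1_{B_5}$. Then $\iota=\int\xi$ equals $0$ or $1$ respectively.

Apply Lemma~\ref{glue} to $v=G(k)\xi$ at the scale $s=3$. Denote the corresponding quantities by $B'=B_{15}$, $D'$ and $F_i'$. Since $\phi_i\xi=0$, relation \eqref{I} reads $F_i'=g_i^{-1}(v_{B'}+O(D'))$. Summing over $i$ and using \eqref{II}, \eqref{cap} and $\ka\le a$, we obtain
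\begin{equation}\label{dual}
|v_{B'}|\lesssim\iota/a+D',\qquad|F_i'|\lesssim a_i(\iota/a+D').
\end{equation}
By \eqref{sector} and the Poincar\'e inequality,
\[
(D')^2\lesssim\big|\|\nabla v\|_2^2+k^2\|v\|_2^2\big|=\Big|\int\xi\bar v\Big|\lesssim D'+\iota|v_{B'}|\lesssim D'+\iota/a.
\]
Hence $D'\lesssim1+\iota a^{-1/2}$.

\emph{Case $\iota=0$.} Here $\|v\|_{L^2(B')}\lesssim1$ and $|F_i'|\lesssim a_i$. We claim that $|F_j'|\lesssim\ka$ for $j\notin J$. This is clear if $n_j=1$. Otherwise $n_i=1$ for every $i\ne j$, and the claim follows from \eqref{II}. Now \eqref{rep}, \eqref{M2} and \eqref{weights} give
\[
|v|\lesssim\om_1+\sum_{j\in J}a_j\om_21_{E_j}\qquad\text{outside }B'.
\]
Therefore $|\int u\operatorname{div}Z|=|\int vh|\lesssim\Lambda_1+\Lambda_2$. Taking the supremum over $Z$ gives $\|\nabla u\|_{L^2(B_5)}\lesssim\Lambda_1+\Lambda_2$.

\emph{Case $\iota=1$.} Here $D'+|v_{B'}|\lesssim1/a\le1/\ka$, and $|F_i'|\lesssim1$ by \eqref{dual}. Thus $\ka\|v\|_{L^2(B')}\lesssim1$, while outside $B'$ we have $\ka|v|\lesssim\ka\om_2+\om_1\lesssim\om_1$. Hence $\ka|u_B|=\ka|\int vh|\lesssim\Lambda_1$.

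Since $D\lesssim\|\nabla u\|_{L^2(B_5)}+\ka|u_B|$, the lemma follows.
\end{proof}

We introduce three kinds of positive integral operators on $\M$. The kernel of $A_\ka$ is $\ka$ times the right-hand side of \eqref{M1} on each $E_i\times E_i$, and zero elsewhere. The other kernels are
\[
P_\ka(x,y)=\ka\,\om_1(x)\om_1(y),\qquad Q^j_\ka(x,y)=\ka a_j\,\sigma(x)\om_2(y)1_{E_j}(y)\quad(j\in J).
\]

\begin{proposition}\label{res}
For $h\in L^2\cap L^\infty$ and $u=G(k)h$,
\[
\ka|\nabla u|+\ka^2|u|\lesssim A_\ka|h|+\ka\om_1\Lambda_1+\ka\sigma\Lambda_2.
\]
\end{proposition}
\begin{proof}
Take $s=1$. Interior estimates for the equation $(\Delta+k^2)(u-u_B)=h-k^2u_B$ give $|\nabla u|+\ka|u|\lesssim D+\Lambda_1$ on $B_4$. There the claim follows from Lemma~\ref{key}.

On $E_i\setminus B_4$, \eqref{rep}, Lemma~\ref{model} and \eqref{weights} give
\[
\ka|\nabla u|+\ka^2|u|\lesssim A_\ka|h|+\ka\big(|F_i|\om_1+D\om_0\big).
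\]
If $n_i\ge2$, then $\sigma=\om_1$ and the bracket is $O(D\sigma)$. If $n_i=1$, we use \eqref{I} to get
\[
|F_i|\lesssim\ka(|u_B|+|b_i|+D)\lesssim\Lambda_1+\ka D.
\]
Here we used Lemma~\ref{key} and the bound $\ka|\zeta_i|\lesssim\om_1$ from \eqref{M1}. So the bracket is $O(\Lambda_1\om_1+D\sigma)$. In both cases Lemma~\ref{key} completes the proof.
\end{proof}

\subsection{The heat semigroup on \texorpdfstring{$\M$}{M}}
Since $\M$ has bounded geometry, its heat kernel satisfies
\begin{equation}\label{local}
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\lesssim t^{-N/2}e^{-cd(x,y)^2/t},\qquad0<t\le2.
\end{equation}
Let $\mathcal E$ be the operator with kernel $e^{-cd(x,y)}$. It is bounded on every $L^p(\M)$, because balls of radius $L$ have volume $O(L^N)$.

\begin{proposition}\label{heat}
For $t\ge2$ there is a positive measure $\pi_t$ on $[t^{-1/2},1]$, of mass $O(1)$, such that
\[
|e^{-t\Delta}f|+\sqrt t\,|\nabla e^{-t\Delta}f|\lesssim\mathcal E|f|+\int\Big(A_\ka+P_\ka+\sum_{j\in J}Q_\ka^j\Big)\tilde f\,d\pi_t(\ka),
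\]
where $\tilde f=|f|+e^{-\Delta}|f|$.
\end{proposition}
\begin{proof}
Put $\tau=t-1$ and $h=e^{-\Delta}f$. Let $\mathcal C$ be the boundary of $\{|z|\ge1/\tau,\ |\arg z|\le3\pi/4\}$, so that
\[
e^{-t\Delta}f=\frac1{2\pi i}\int_{\mathcal C}e^{\tau z}(\Delta+z)^{-1}h\,dz.
\]
With $z=k^2$ and $u=G(k)h$, the quantity to be estimated is at most a constant times
\[
\int_{\mathcal C}\big(\ka|\nabla u|+\ka^2|u|\big)\,|e^{\tau z}|\sqrt{\tau|z|}\,\frac{|dz|}{|z|}.
\]
The measure in this integral has finite mass independent of $\tau$. For $\ka\le1$ we apply Proposition~\ref{res}, noting that $\|h\|_{L^\infty(B_{15})}\lesssim\int\om_1|f|$ by \eqref{local}.

For $\ka>1$ we use the Combes--Thomas argument. Let $\psi$ be bounded and $1$-Lipschitz. Conjugation by $e^{c\psi}$ changes the form $\|\nabla v\|_2^2+k^2\|v\|_2^2$ by $O(c\|v\|_2\|\nabla v\|_2+c^2\|v\|_2^2)$. For small $c$, \eqref{sector} therefore gives $\|e^{c\psi}G(k)e^{-c\psi}\|_{2\to2}\lesssim\ka^{-2}$. The kernel of $G(k)e^{-\Delta}$ is $\int p_{1/2}(x,\cdot)\,G(k)p_{1/2}(\cdot,y)\,d\mu$. Taking $\psi=\min(d(\cdot,y),d(x,y))$ and using \eqref{local}, we see that this kernel and its gradient in $x$ are $O(\ka^{-2}e^{-cd(x,y)})$. This part of the contour thus contributes $O(\mathcal E|f|)$.
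\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem~\ref{T1}}
We begin with (b), since it contains the case $p\le2$ of (a).

\smallskip
\emph{Part (b).} For $m\ge2$, Lemma~\ref{energy} and \eqref{hopf} show that $\Sr m$ is of weak type $(1,1)$, first for $f\ge0$ and then for all $f$ by sublinearity. By Lemma~\ref{MZ} it satisfies $(FS_{1,2})$. Since $s\partial_sR_s^m=m(R_s^{m+1}-R_s^m)$, Lemma~\ref{sup} with $q=2$ gives
\[
\Mr mf\le2m\big(\Sr mf+\Sr{m+1}f\big).
\]
This proves $(FS_{1,2})$ for $\Mr m$ when $m\ge2$. The case $m=1$ follows from \eqref{order}.

Next we show that, for any $1<p<\infty$,
\begin{equation}\label{SFS}
\Sh\text{ is bounded on }L^p\quad\Longrightarrow\quad\Mh\text{ satisfies }(FS_{p,2}).
\end{equation}
By Lemma~\ref{sup} we have $\Mh f\le2\widetilde Sf$, where
\[
(\widetilde Sf)^2=\int_0^\infty\tau^2|\nabla\Delta e^{-\tau\Delta}f|^2d\tau=2\int_0^\infty\big(\Sh(s\Delta e^{-s\Delta}f)\big)^2\frac{ds}s.
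\]
Expand $s\mapsto s\Delta e^{-s\Delta}f$ in an orthonormal basis of $L^2(ds/s)$. Lemma~\ref{MZ} for $\Sh$, followed by \eqref{stein}, shows that $\widetilde S$ is bounded on $L^p$. Lemma~\ref{MZ} for $\widetilde S$ then gives \eqref{SFS}.

By \cite[Theorem 1.2]{CDL}, $\|\Sh f\|_p\le C_p\|f\|_p$ for $1<p\le2$ on every complete manifold. Together with \eqref{SFS} and \eqref{order}, this proves (b).

\smallskip
\emph{Part (a).} For $p\le2$ all four statements hold by (b), so let $2\le p\le\infty$. Put $U_s=s\Delta R_s^2=R_s-R_s^2$. The spectral theorem gives $\int_0^\infty\|U_sf\|_2^2\,ds/s\le\frac16\|f\|_2^2$, and clearly $\|U_sf\|_\infty\le2\|f\|_\infty$. By interpolation,
\begin{equation}\label{besov}
\Big(\int_0^\infty\|U_sf\|_p^p\frac{ds}s\Big)^{1/p}\le2\|f\|_p.
\end{equation}
For $T_s=R_s^2$ and $T_s=e^{-s\Delta}$ we can write $s\partial_sT_s=-R_sV_sU_s$, with $V_s=2I$ and $V_s=(1+s\Delta)^3e^{-s\Delta}$ respectively. We use Lemma~\ref{sup} with $q=p$, so that the integrals in space and time can be exchanged. By \eqref{besov},
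\begin{align*}
\big\|\sup_t\sqrt t\,|\nabla T_tf|\big\|_p&\le2\Big(\int_0^\infty\|\sqrt s\,\nabla R_sV_sU_sf\|_p^p\frac{ds}s\Big)^{1/p}\\
&\le4\Gamma_p\sup_s\|V_s\|_{p\to p}\|f\|_p.
\end{align*}
Hence $\|\Mr1\|_{p\to p}\le2\|\Mr2\|_{p\to p}\le16\Gamma_p$. For $p<\infty$, analyticity gives $\|\Mh\|_{p\to p}\le C_p\Gamma_p$. By \eqref{order},
\[
\Gamma_p\le\|\Mr1\|_{p\to p}\lesssim\|\Mr m\|_{p\to p}\lesssim\|\Mh\|_{p\to p}\lesssim\Gamma_p.
\]
Finally, boundedness of $\Mh$ implies $(G_p)$, and $(G_p)$ implies $\Gamma_p<\infty$ by \eqref{avg}.

\smallskip
\emph{Part (c).} The idea is that heat crosses a long expanding funnel in an almost deterministic time. It then enters a flat cylinder as a short pulse with a large gradient.

Choose a smooth $b\colon\R\to[0,1]$ which vanishes on $(-\infty,0]$ and has bounded derivatives of all orders. We require that for each integer $L\ge2$ there is a point $r_L$ with
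\[
b=1\ \text{ on }[r_L-2L,r_L],\qquad b=0\ \text{ on }[r_L+1,r_L+L].
\]
Let $w(r)=\exp\int_0^rb$, and give $\R\times(\R/\mathbb Z)$ the metric $dr^2+w(r)^2d\theta^2$. The curvature is $-b'-b^2$ and $w\ge1$, so the surface has bounded geometry. On functions of $r$ we have $-\Delta=\partial_r^2+b\partial_r$. This operator generates the diffusion $dY_t=\sqrt2\,dW_t+b(Y_t)dt$, where $W$ is a standard Brownian motion.

Fix $0<\e<1/4$, take $L$ large, and translate so that $r_L=0$. Let $f\ge0$ be a smooth function of $r$ supported in $[-L,-L+1]$, with $\|f\|_1=1$, and put $u=e^{-t\Delta}f$. If $Y_0$ has law $fw\,dr$, then $Y_t$ has law $uw\,dr$. Set $t_\pm=(1\pm2\e)L$, and let $\tau$ be the first time at which $Y$ hits $0$.

The event $\{\sup_{t\le2L}\sqrt2|W_t|<\e L\}$ has probability tending to $1$ as $L\to\infty$. On it, $Y_{t_-}\le1-\e L<0$, since $b\le1$. On the same event $Y$ stays above $-2L$ up to time $2L$, since $b\ge0$. Its drift is therefore $1$ until it hits $0$, and so $\tau\le(1+\e)L$.

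Whenever $\tau\le(1+\e)L$, we have $t_+-\tau\ge\e L$ and $Y_{t_+}\ge\sqrt2(W_{t_+}-W_\tau)$. The strong Markov property gives
\[
\liminf_{L\to\infty}\mathbb P\big(Y_{t_+}>\sqrt{\e L}\big)\ge\mathbb P\big(W_1>2^{-1/2}\big)>\tfrac15.
\]
Thus, for large $L$ and $1\le r\le\sqrt{\e L}$,
\[
\frac15\le\mathbb P(Y_{t_+}>r)-\mathbb P(Y_{t_-}>r)=-w(1)\int_{t_-}^{t_+}\partial_ru(t,r)\,dt.
\]
The equality follows from It\^o's formula applied to smooth approximations of $1_{(r,\infty)}$, and from $w(r)=w(1)$. Consequently
\[
\Mh f\ge\frac{\sqrt{L/2}}{20\,\e L\,w(1)}
\]
on a set of measure $w(1)(\sqrt{\e L}-1)$. So $\|\Mh f\|_{1,\infty}\ge c\,\e^{-1/2}$ with an absolute constant $c$. Since $\e$ is arbitrary, (c) follows. \qed

\subsection{Proof of Theorem~\ref{T2}}
\emph{Upper bounds.} By \eqref{avg} it suffices to treat the semigroup. Times $t\le2$ are covered by \eqref{local}. For $t\ge2$ we estimate the operators in Proposition~\ref{heat}.

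Since $\om_1\le1$ and $\|\om_1\|_1\lesssim1/\ka$, Schur's test shows that $A_\ka$ and $P_\ka$ are uniformly bounded on every $L^p$. By \eqref{weights}, $Q_\ka^j(x,y)\lesssim\ka\om_1(x)$, so $Q^j_\ka$ is uniformly bounded on $L^1$. Direct integration gives
\[
\|\sigma\|_2^2\lesssim\log(e/\ka),\qquad\|\sigma\|_p\lesssim1\quad(p>2),
\]
and, for $j\in J$,
\begin{equation}\label{omega2}
\|\om_2\|_{L^{p'}(E_j)}\simeq\ka^{n_j/p-2}\qquad(n_j\le p\le\infty).
\end{equation}
Hence $Q_\ka^j$ is uniformly bounded on $L^{n_j}$, and by interpolation on $L^p$ for $1\le p\le n_j$. For $p>n_j$ its norm is $O(a_j\ka^{n_j/p-1})$, which is $O(\Psi(1/\ka))$ in the cases listed in the theorem. The upper bounds follow, because $1\lesssim\Psi(L)\lesssim\Psi(L')$ for $1\le L\le L'$.

\smallskip
\emph{Lower bounds.} Suppose that $p^*<\infty$, and choose $i\ne j$ with $n_i\ge n_j=p^*$. Then $a_i\ge a_j$. Let $k=\ka$ be real and small, and let $h_\ka$ be the indicator function of $E_j\cap\{1/\ka\le r<2/\ka\}$. Apply Lemma~\ref{glue} to $u=G(\ka)h_\ka$ with $s=1$.

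On the support of $h_\ka$ the Euclidean resolvent gives $\zeta_j\simeq\ka^{n_j-2}$. Thus $b_j\simeq\ka^{-2}$, whereas $b_i=0$. Subtracting the relations \eqref{I} for $i$ and $j$, we obtain $\ka^{-2}\lesssim D/a_j$. On the other hand, $\ka\|u\|_\infty\le\ka^{-1}=o(a_j\ka^{-2})$ as $\ka\to0$. Therefore, for some $\ka_0>0$,
\begin{equation}\label{low}
\|\sqrt t\,\nabla R_th_\ka\|_{L^2(B_5)}=\ka\|\nabla u\|_{L^2(B_5)}\gtrsim a_j/\ka,\qquad t=\ka^{-2},\quad\ka\le\ka_0.
\end{equation}
As $\|h_\ka\|_p\simeq\ka^{-p^*/p}$, this shows that $\|\nabla R_t\|_{p\to p}\gtrsim\psi(t)$ for large $t$, where $\psi(t)=t^{-1/2}\Psi(\sqrt t)$.

Put $\mathcal N(t)=\|\nabla T_t\|_{p\to p}$. This function is nonincreasing. For the resolvent, that follows from the identity $R_t=R_s\big(\frac st+(1-\frac st)R_t\big)$ for $s\le t$. If $T_t\ne R_t$, then \eqref{avg} gives $R_t=\int_0^\infty T_{st}\beta(s)ds$ with a bounded probability density $\beta$. The upper bounds give $\mathcal N(st)\lesssim s^{-1/2}\psi(t)$ for $s\le1\le t$. So, for large $t$ and $0<\e<1$,
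\[
\psi(t)\lesssim\|\nabla R_t\|_{p\to p}\le C\sqrt\e\,\psi(t)+\mathcal N(\e t).
\]
Fixing a small $\e$, we get $\mathcal N(\e t)\gtrsim\psi(t)\simeq\psi(\e t)$. Thus in all cases $\mathcal N\gtrsim\psi$ for large times, and by monotonicity for all $t\ge1$. \qed

\subsection{Proof of Theorem~\ref{T3}}
\emph{Positive results.} By \eqref{order} we need only consider $\Mh$. The case $p=p^*=\infty$ of (a) is contained in Theorem~\ref{T2}. The other positive statements of (a) follow from those of (b).

We use the Fefferman--Stein theorem on spaces of homogeneous type \cite[Theorem 1.2]{GLY}: the Hardy--Littlewood maximal operator satisfies $(FS_{p,q})$ for $1\le p<\infty$ and $1<q\le\infty$. We also use that a positive linear operator bounded on $L^p$ is bounded on every $L^p(\ell^q)$. This applies in particular to $\mathcal E$ and $e^{-\Delta}$. We now treat in turn the terms coming from \eqref{local} and Proposition~\ref{heat}.

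\smallskip
$\bullet$ \emph{Small times and the term $A_\ka$.} By \eqref{local}, the supremum over $t\le2$ is dominated by $\mathcal E|f|$ plus the maximal function over balls of small radius. The latter reduces to the Euclidean maximal function by a uniformly locally finite cover by charts. On $E_i$, the operator $\sup_\ka A_\ka$ is dominated by the Hardy--Littlewood maximal operator of $X_i$. These terms therefore satisfy $(FS_{p,q})$ for all $1\le p<\infty$ and $q>1$.

\smallskip
$\bullet$ \emph{The terms $P_\ka$ and $Q^j_\ka$ for $p=1$.} Let $P_*$ and $Q_*^j$ be the linear operators whose kernels are the suprema over $0<\ka\le1$. By \eqref{weights}, these kernels are $O(\Omega(x))$, where $\Omega=r^{-n_i}$ on $E_i$ and $\Omega=1$ on $K$. Since $\Omega\in L^{1,\infty}$, Minkowski's inequality gives $(FS_{1,q})$.

\smallskip
$\bullet$ \emph{The term $P_\ka$ for $1<p<\infty$.} Let $\Sigma_\alpha=\{2^\alpha\le r<2^{\alpha+1}\}$ for integers $\alpha\ge0$. The function $w=r\Omega$ satisfies $w\le1$ and $\int_{\Sigma_\alpha}w\lesssim2^\alpha$, and
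\[
P_*(x,y)\lesssim\frac{w(x)w(y)}{r(x)+r(y)}.
\]
Thus the norm of $P_*$ from $L^p(\Sigma_\beta)$ to $L^p(\Sigma_\alpha)$ is $O(2^{\alpha/p+\beta/p'-\max(\alpha,\beta)})$. This decays exponentially in $|\alpha-\beta|$, so $P_*$ is bounded on $L^p$.

\smallskip
$\bullet$ \emph{The term $Q_\ka^j$ with $n_j\ge3$.} Let $\sigma_0$ be $\sigma$ without its exponential factor. Then $\sigma_0\le1/r$ and $\|\sigma_0\|_{L^2(\Sigma_\alpha)}\lesssim1$, so $\sigma_0\in L^p$ for $p>2$. We have $Q_*^j(x,y)\lesssim\sigma_0(x)r(y)^{1-n_j}$, and $r^{1-n_j}\in L^{p'}(E_j)$ for $p<n_j$. Hence $Q_*^j$ is bounded on $L^p$ for $2<p<n_j$, and by interpolation for $1<p<n_j$.

For $p=n_j$, \eqref{omega2} gives $\sup_\ka Q_\ka^j|f|\lesssim\sigma_0\|f\|_p$. So the operator $f\mapsto\sup_\ka Q^j_\ka|f|$ satisfies $(FS_{p,p})$. By positivity it also satisfies $(FS_{p,\infty})$. Linearising the supremum and interpolating, we get $(FS_{p,q})$ for $p\le q\le\infty$.

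\smallskip
$\bullet$ \emph{The term $Q_\ka^j$ with $n_j=2$.} On $E_j$ we have $\ka\om_2\lesssim(\ka/r)^{1/2}e^{-c\ka r}$. Moreover,
\[
\sup_{0<\ka\le1}\frac{\ka^{1/2}e^{-c\ka L}}{\log(e/\ka)}\lesssim\frac{L^{-1/2}}{\log(eL)},\qquad L\ge1.
\]
Take $L=2^\gamma$ with $\gamma=\max(\alpha,\beta)$, and note that $\|r^{-1/2}\|_{L^2(\Sigma_\beta\cap E_j)}\simeq2^{\beta/2}$. The norm of $Q_*^j$ from $L^2(\Sigma_\beta)$ to $L^2(\Sigma_\alpha)$ is then at most a constant times
\[
\frac{2^{(\beta-\gamma)/2}}{1+\gamma}\le\begin{cases}2^{-(\alpha-\beta)/2},&\beta\le\alpha,\\(1+\beta)^{-1},&\beta>\alpha.\end{cases}
\]
This matrix is bounded on $\ell^2$ by the inequalities of Young and Hardy. So $Q_*^j$ is bounded on $L^2$, and by interpolation on $L^p$ for $1<p\le2$.

\smallskip
Since $n_j\ge p^*$ for all $j\in J$, these estimates give $(FS_{p,q})$ in each of the three cases of (b).

\smallskip
\emph{Negative results.} By \eqref{order} we need only consider $\Mr1$. For $p^*<p\le\infty$ it is unbounded on $L^p$ by \eqref{low}.

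Let $p=p^*\ge3$ and $q<p$. For $1\le\nu\le L$ put $\ka_\nu=2^{-\nu}\ka_0$ and $f_\nu=\ka_\nu h_{\ka_\nu}$. These functions have disjoint supports and $\|f_\nu\|_p\simeq1$, so the right-hand side of $(FS_{p,q})$ is $O(L^{1/p})$. Let $\bar q=\max(q,2)<p$. By \eqref{low} and H\"older's inequality on $B_5$, the left-hand side is at least a constant times
\[
\Big(\sum_\nu\|\Mr1f_\nu\|_{L^{\bar q}(B_5)}^{\bar q}\Big)^{1/\bar q}\gtrsim L^{1/\bar q}.
\]
Letting $L\to\infty$ shows that $(FS_{p,q})$ fails.

It remains to exclude boundedness on $L^1$. Take a bounded $f\ge0$ supported in $K$ with $\int f=1$. Proposition~\ref{res} gives $R_tf\lesssim t^{-1/2}\om_1$ for $t\ge1$. For $L\ge1$ let $\chi$ be a cutoff equal to $1$ on $B_L$ and supported in $B_{2L}$, with $|\nabla\chi|\lesssim1/L$. If $\sqrt t=CL$ with a large fixed $C$, then $\int\chi R_tf\le1/2$. Hence
\[
\frac12\le\int\chi(f-R_tf)=t\int\nabla\chi\cdot\nabla R_tf\lesssim\int_{B_{2L}\setminus B_L}\Mr1f.
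\]
Summing over dyadic $L$, we see that $\Mr1f\notin L^1$. \qed

\subsection{Other ends}
Theorem~\ref{T1} reduces the $L^p$ theory of the maximal functions to an estimate for a single resolvent. Here is an application. Recall that a manifold is non-parabolic if it has a positive Green function.

\begin{proposition}\label{ricci}
Let $X$ be a connected sum of $l\ge2$ complete non-parabolic manifolds $X_i$ of nonnegative Ricci curvature. Let $V_i(L)$ be the volume of the ball of radius $L$ about a fixed point $o_i\in X_i$. For $2<p<\infty$, each of $\Mh$ and $\Mr m$ is bounded on $L^p(X)$ if and only if $V_i(L)\gtrsim L^p$ for all $i$ and all $L\ge1$.
\end{proposition}
\begin{proof}
We must decide when $\Gamma_p<\infty$. By the Li--Yau estimates \cite{LY}, each $X_i$ satisfies $(G_p)$. They also give, for $\eta$ supported in a fixed compact subset of $X_i$,
\begin{equation}\label{LY}
\|e^{-t\Delta_{X_i}}\eta\|_s\lesssim V_i(\sqrt t)^{-1/s'}\|\eta\|_1,\qquad t\ge1,\quad1\le s\le\infty.
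\end{equation}
The Ricci curvature of $X$ is bounded below, so $\|\nabla e^{-t\Delta}\|_{p\to p}\lesssim\max(t^{-1/2},1)$ by \cite{Bak}. Thus only $t=\ka^{-2}\ge1$ matters.

Repeat the construction of Lemma~\ref{glue} with $k=\ka$. Take cutoffs $\phi_i$ for the ends, and smooth compactly supported probability densities $\rho_i$ living where $\phi_i=0$. Let $B$ be a smooth connected compact domain whose interior contains $\operatorname{supp}\phi_0$. The proof of \eqref{rep} is unchanged. By non-parabolicity, $\zeta_i$ is locally bounded uniformly in $\ka$. So \eqref{I} becomes
\begin{equation}\label{I2}
u_B=b_i+O(D)\qquad\text{for every }i.
\end{equation}

Suppose that $\Gamma_p<\infty$. Let $h$ be the indicator function of $\{\phi_j=1\}\cap B(o_j,1/\ka)$, with $\ka$ small. The Li--Yau lower bound gives $\zeta_j\gtrsim\ka^{-2}/V_j(1/\ka)$ on this set. Hence $b_j\gtrsim\ka^{-2}$, while $b_i=0$ for $i\ne j$. By \eqref{I2},
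\[
\ka^{-1}\lesssim\ka D\lesssim(\Gamma_p+1)\|h\|_p\lesssim V_j(1/\ka)^{1/p}.
\]

Conversely, suppose that $V_i(L)\gtrsim L^p$. Integrating \eqref{LY} in time, and using $(G_p)$ on $X_i$ for the second estimate, we get
\begin{align*}
\|G_i(\ka)\eta\|_{p'}&\lesssim\Big(1+\int_1^\infty e^{-\ka^2t}t^{-1/2}dt\Big)\|\eta\|_2\lesssim\ka^{-1}\|\eta\|_2,\\
\|\nabla G_i(\ka)\eta\|_p&\lesssim\Big(1+\int_1^\infty t^{-p/2}dt\Big)\|\eta\|_p\lesssim\|\eta\|_p.
\end{align*}
Let $v=G(\ka)\operatorname{div}Z$, where $Z$ is supported in $B$ and $\|Z\|_2\le1$. As in Lemma~\ref{key}, use cutoffs vanishing on $B$ and a larger domain $B'$. The energy estimate gives $D'\lesssim1$, and then \eqref{I2} gives $|v_{B'}|\lesssim1$. By \eqref{rep} and the first estimate above, $\|v\|_{p'}\lesssim1/\ka$.

For $u=G(\ka)h$, duality and the bound $\ka^2\|u\|_p\le\|h\|_p$ now yield $\ka D\lesssim\|h\|_p$. By interior regularity, the $W^{1,p}$ norm of $\ka(u-u_B)$ near $\operatorname{supp}\phi_0$ is $O(\|h\|_p)$. In particular $\ka\|\eta_i\|_p\lesssim\|h\|_p$. Finally, \eqref{rep}, the second estimate above and $(G_p)$ on $X_i$ give $\ka\|\nabla u\|_p\lesssim\|h\|_p$.
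\end{proof}

\section{Square functions and R-boundedness}
On $L^p$, $1<p<\infty$, the family $\{\sqrt t\,\nabla T_t\}_{t>0}$ is R-bounded precisely when
\[
\Big\|\Big(\sum_\nu|\sqrt{t_\nu}\,\nabla T_{t_\nu}f_\nu|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_p
\]
for all choices of $t_\nu$ and $f_\nu$. It was observed in \cite{SS} that $(FS_{p,2})$ implies R-boundedness and hence the square function estimate. The implication \eqref{SFS} supplies the converse.

\begin{proposition}\label{Rb}
On a complete non-compact manifold, the following are equivalent for $1<p<\infty$ and $m\ge1$:
\begin{enumerate}
\item[(i)] $\Mh$ satisfies $(FS_{p,2})$;
\item[(ii)] $\Mr m$ satisfies $(FS_{p,2})$;
\item[(iii)] $\{\sqrt t\,\nabla R_t^m\}_{t>0}$ is R-bounded on $L^p$;
\item[(iv)] $\Sh$ is bounded on $L^p$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{order}, (i) implies (ii), and (ii) clearly implies (iii). Cometx and Ouhabaz \cite[Proposition 2.2 and Theorem 4.1]{CO} proved that (iii) is equivalent to the R-boundedness of $\{\sqrt t\,\nabla e^{-t\Delta}\}_{t>0}$, and that this implies (iv). Finally, (iv) implies (i) by \eqref{SFS}.
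\end{proof}

\begin{coro}\label{square}
On $\M$, with arbitrary $n_i\ge1$, the square function $\Sh$ is of weak type $(1,1)$. For $1<p<\infty$ it is bounded on $L^p$ if and only if $p<p^*$ or $p=2$.
\end{coro}
\begin{proof}
The second statement follows from Proposition~\ref{Rb} and Theorem~\ref{T3}(b). For the first, note that \eqref{local} and Proposition~\ref{heat} also bound $|e^{-t\Delta}f|$. The proof of Theorem~\ref{T3} therefore shows that $\sup_t|e^{-t\Delta}f|$ is of weak type $(1,1)$; for two ends of dimensions at least $3$, compare \cite{DLS}. Lemma~\ref{energy} now gives the claim.
\end{proof}

\subsection{Open problems}
Two related questions are not settled here.
\begin{enumerate}
\item The surface in Theorem~\ref{T1}(c) is not doubling. Does volume doubling alone imply that $\Mh$ is of weak type $(1,1)$?
\item On $\M$ the inequality $(FS_{p,q})$ holds whenever $1<p,q\le2$. Is this true on every complete manifold?
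\end{enumerate}

\end{document}
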